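\documentclass[aps,twocolumn,amsfonts,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{An optimal bound on scrambling and Planckian dissipation\\ for quantum information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chaos bound and Planckian dissipation both suggest that a thermal system needs a time of order $\hbar/k_BT$ to lose track of a disturbance. We prove exact versions of both statements for the information held by a subsystem. We measure the information lost by the drop in sandwiched R\'enyi divergence from the Gibbs state. For every order $1<\alpha<\infty$, the loss at one time bounds the loss at all other times, and a small loss grows with exponent at most $2\pi k_BT/\hbar$. This holds for every finite-dimensional Hamiltonian, initial state and subsystem, with no assumption of large $N$, locality or factorization. The inequality is optimal: up to closure, it describes exactly the pairs of values that the loss can take at two given times. No such bound exists for $1/2\le\alpha\le1$. A companion inequality, also optimal, limits the rate at which a subsystem can approach equilibrium. As applications we bound the decay of mutual information in the thermofield double, the error of subregion reconstruction, and the growth of commutators.
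\end{abstract}

\maketitle
\tableofcontents

\section{Scrambling, dissipation and the Planckian time}

Strange metals, the quark-gluon plasma and black holes have little in common microscopically, yet each appears to erase a disturbance in a time of order $\beta=1/T$ (we set $\hbar=k_B=1$). In the review of Liu and Sonner~\cite{LS} this time scale enters in two ways. The first is Planckian dissipation, a property found in many systems without quasiparticles~\cite{HM}. The second is the bound $\lambda\le2\pi/\beta$ of Maldacena, Shenker and Stanford (MSS)~\cite{MSS} on the growth of out-of-time-ordered correlators (OTOCs), which black holes saturate~\cite{SS}. The first is an observation about examples. The second rests on the factorization of thermal correlators at large times.

Much has been done to put both on firmer ground. The chaos bound has been rederived under other hypotheses~\cite{TSU,MS}. Recently Ma, Li and Deng~\cite{MLD} used Harnack's inequality to bound squared commutators in any finite system in terms of static four-point functions. They deduced a scrambling time of at least $(1-o(1))\frac{\beta}{2\pi}\log N$ in the Sachdev-Ye-Kitaev (SYK) model and in random spin models. Planckian bounds have been proposed for operator size~\cite{Lucas}. They have been derived for two-point functions~\cite{PFK}, for the onset of hydrodynamics~\cite{QMD}, and for processes required to thermalize a family of Hamiltonians~\cite{Abiuso,JCP}.

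Scrambling, however, was first posed as a question about information~\cite{HP,Sekino}: how soon does a subsystem stop knowing what was done to it? Here less is known. Entropic measures are related to OTOCs at infinite temperature~\cite{Hosur}, and have been computed in examples~\cite{NSU}. The duration of sustained scrambling obeys a speed limit~\cite{VSG}. For subsystems bounded by cuts of a Killing horizon, the R\'enyi quantum null energy condition (QNEC)~\cite{KR,Faulkner} constrains the loss of information, but it relies on a null translation symmetry. We are not aware of a chaos bound for the information in a general subsystem.

In this paper we prove such a bound and show that it cannot be improved. Let $\delta_2(t)$ be the amount by which a subsystem is worse than the full system at distinguishing the state at time $t$ from equilibrium, measured by the R\'enyi-2 divergence. The simplest case of our result is
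\be\label{simple}
\tanh\frac{\delta_2(t)}{8}\le e^{2\pi|t-t'|/\beta}\,\tanh\frac{\delta_2(t')}{8}
\ee
for all $t$ and $t'$. The same quantity appears on both sides. There is no error term, and no dependence on the dimension, on an energy scale, or on a choice of probe operators.

Section~\ref{sec:ess} introduces the measures of information and the complex analysis we need. In Sec.~\ref{sec:bound} we prove the bound for all R\'enyi orders $\alpha>1$ and explain what happens at $\alpha=1$. In Sec.~\ref{sec:planck} we obtain a Planckian bound on equilibration. In Sec.~\ref{sec:fast} we construct systems which saturate both bounds. Section~\ref{sec:op} returns to operator growth and subregion duality, and Sec.~\ref{sec:out} gives an outlook.

\section{Essential elements}\label{sec:ess}

We first fix what we mean by a subsystem and by the information it has lost. We then recall the geometry of the strip of complex times.

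\subsection{Basic dictionary}

Let $H$ be any Hamiltonian on a finite-dimensional space $\cH$, and let $\rho=e^{-\beta H}/Z$ with $0<\beta<\infty$. An arbitrary density matrix $\sigma$ evolves as
\be
\sigma(t)=e^{-iHt}\sigma e^{iHt}=\rho^{it/\beta}\sigma\rho^{-it/\beta}.
\ee
An observer sees the system through a quantum channel
\be
\Phi(X)=\Tr_E\,(UXU^\dagger),
\ee
where $U:\cH\to\cH_A\otimes\cH_E$ is an isometry. The main example is $U=1$, in which $A$ is a subsystem and $E$ its complement. We write $\rho_A=\Phi(\rho)$ and $\sigma_A(t)=\Phi(\sigma(t))$. Since $\rho>0$, every output is supported on the support of $\rho_A$. We restrict $\cH_A$ to this support, so that $\rho_A>0$.

The sandwiched R\'enyi divergence~\cite{ML,WWY} is
\be
D_\alpha(\sigma\|\rho)=\frac{\log\Tr(\rho^{-\theta}\sigma\rho^{-\theta})^\alpha}{\alpha-1},\qquad
\theta=\frac{\alpha-1}{2\alpha}.
\ee
It tends to the relative entropy $D_1$ as $\alpha\to1$. For $1<\alpha<\infty$ we have $0<\theta<1/2$ and $1/\alpha=1-2\theta$. In this range
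\be
e^{2\theta D_\alpha(\sigma\|\rho)}=\|\rho^{-\theta}\sigma\rho^{-\theta}\|_\alpha ,
\ee
where $\|\cdot\|_\alpha$ is the Schatten norm.

The divergence of the full system from equilibrium is constant in time. We define the \emph{information loss} by
\be\label{loss}
\delta_\alpha(t)=D_\alpha(\sigma\|\rho)-D_\alpha(\sigma_A(t)\|\rho_A).
\ee
It is nonnegative by data processing~\cite{Beigi,FL}. For $\alpha>1$ it vanishes exactly when $\sigma(t)$ and $\rho$ can both be recovered from $A$ by one channel~\cite{Petz,Jencova}. When it is small there are bounds on approximate recovery~\cite{GW}. Thus $\delta_\alpha(t)$ measures how much of the disturbance has escaped from $A$.

\subsection{Geometry of the thermal strip}

Let $\mathbb S$ be the strip $0<\mathrm{Re}\,z<1/2$. For $z'\in\mathbb S$, the function
\be\label{blaschke}
b_{z'}(z)=\frac{\sin\pi(z-z')}{\sin\pi(z+\bar z')}
\ee
maps $\mathbb S$ conformally onto the unit disc. The hyperbolic distance is $d(z,z')=\artanh|b_{z'}(z)|$. Write $\theta=\mathrm{Re}\,z$ and $\theta'=\mathrm{Re}\,z'$. From $|\sin(p+iq)|^2=\sin^2p+\sinh^2q$ one finds
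\begin{align}
1-|b_{z'}(z)|^2&=\frac{\sin2\pi\theta\,\sin2\pi\theta'}{|\sin\pi(z+\bar z')|^2},\label{oneminus}\\
\sinh d(z,z')&=\frac{|\sin\pi(z-z')|}{\sqrt{\sin2\pi\theta\,\sin2\pi\theta'}}.\label{dist}
\end{align}

As in~\cite{MSS}, we will use the Schwarz-Pick theorem, which says that holomorphic maps do not increase hyperbolic distance. We need it for families of vectors.

\smallskip\noindent\textbf{Lemma.} \emph{Let $\Gamma_y$ be a family of holomorphic maps from $\mathbb S$ into the closed unit ball of a Hilbert space. Suppose that $G(z)=\max_y\|\Gamma_y(z)\|$ is attained at each $z$. Then}
\be\label{lemma}
\frac{1-G(z)}{1+G(z)}\le e^{2d(z,z')}\,\frac{1-G(z')}{1+G(z')}.
\ee

To see this, choose $y$ and a unit vector $e$ such that $f(z)=\langle e,\Gamma_y(z)\rangle$ satisfies $f(z')=G(z')$. Then $|f|\le G\le1$ everywhere. If $G(z')=1$, the maximum principle makes $f$ constant, and both sides of~\eqref{lemma} vanish. Otherwise $f$ maps into the open disc, where the distance from $0$ to $w$ is $\artanh|w|$. The Schwarz-Pick theorem and the triangle inequality give
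\be
\artanh G(z')\le\artanh|f(z)|+d(z,z').
\ee
Since $|f(z)|\le G(z)$ and $e^{-2\artanh G}=(1-G)/(1+G)$, this implies~\eqref{lemma}.

\section{An exact bound on scrambling}\label{sec:bound}

\subsection{The bound}

Our main result is the following.

\smallskip\noindent\textbf{Theorem 1.} \emph{For every $H$, $\beta$, $\sigma$ and $\Phi$, every $1<\alpha<\infty$ and all real $t,t'$,}
\be\label{main}
\tanh\frac{\theta\,\delta_\alpha(t)}{2}\le K_\alpha(t-t')\,\tanh\frac{\theta\,\delta_\alpha(t')}{2},
\ee
\emph{where}
\be\label{K}
K_\alpha(t)=\exp\left[2\arsinh\frac{\sinh(\pi|t|/\beta)}{\sin(\pi/\alpha)}\right]
\le\frac{e^{2\pi|t|/\beta}}{\sin^2(\pi/\alpha)}.
\ee
\smallskip

For $\alpha=2$ we have $\theta=1/4$ and $K_2(t)=e^{2\pi|t|/\beta}$, which gives~\eqref{simple}. For other orders only the prefactor of the late-time growth changes. The exponent is always $2\pi/\beta$.

If the loss reaches the value $\delta_*$ at a time $t_*>0$, then
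\be\label{tstar}
t_*\ge\frac{\beta}{2\pi}\log\frac{\sin^2(\pi/\alpha)\,\tanh(\theta\delta_*/2)}{\tanh(\theta\delta_\alpha(0)/2)}.
\ee
An initial loss of order $1/N$ therefore needs a time $\frac{\beta}{2\pi}\log N-O(\beta)$ to become of order one. The input $\delta_\alpha(0)$ involves no time evolution. It is determined by $\sigma$, $\rho$ and their restrictions to $A$.

It may seem surprising that equal-time data can limit the dynamics. The reason is that the Gibbs state determines the Hamiltonian. If a disturbance is going to leave $A$ at time $t$, some of it must already be missing from $A$ at time zero, with a weight at least of order $e^{-2\pi|t|/\beta}$.

\subsection{Derivation}

The geometric idea is to treat the R\'enyi order and the time as the real and imaginary parts of a single coordinate on $\mathbb S$,
\be
z=\theta+is,\qquad s=t/\beta .
\ee
Write
\be\label{xdef}
\rho^{-\theta}\sigma\rho^{-\theta}=c\,x^{1-2\theta},
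\ee
where $x$ is a density matrix and $c=\|\rho^{-\theta}\sigma\rho^{-\theta}\|_\alpha$. For each density matrix $y$ on $\cH_A$, define
\be\label{Gamma}
\Gamma_y(z)=y^{z}\rho_A^{-z}\,U\,\rho^{z}x^{1/2-z}.
\ee
Powers of $x$ and $y$ are taken on their supports. Operators on $A$ act as the identity on $E$. We regard $\Gamma_y(z)$ as a vector with the Hilbert-Schmidt norm.

Analytic families of this kind are familiar from interpolation proofs of data processing and recoverability~\cite{Beigi,Wilde,FHSW}. Related ones appear in the proof of the R\'enyi QNEC~\cite{Faulkner} and in bounds on modular flow~\cite{FLW,dBL}. What we add is the identity~\eqref{key} below, which holds at every point of the strip and allows the Lemma to be applied.

We first show that $\|\Gamma_y\|_2\le1$. The function $\Gamma_y$ is entire, and bounded on the closed strip. Imaginary powers of positive matrices are contractions. On the left edge this gives
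\be
\|\Gamma_y(is)\|_2\le\|x^{1/2}\|_2=1 .
\ee
On the right edge we use $\Tr_E U\rho U^\dagger=\rho_A$ to find
\begin{align}
\|\Gamma_y(\tfrac12+is)\|_2^2&\le\|y^{1/2}\rho_A^{-1/2-is}U\rho^{1/2}\|_2^2\nonumber\\
&=\Tr\big[y\,\rho_A^{-1/2-is}\rho_A\,\rho_A^{-1/2+is}\big]=1.
\end{align}
The three-lines theorem extends the bound to all of $\mathbb S$.

We next compute $G(z)=\max_y\|\Gamma_y(z)\|_2$. For $X\ge0$, H\"older duality gives $\|X\|_\alpha=\max_y\Tr[y^{2\theta}X]$, with the maximum taken over density matrices. Equation~\eqref{xdef} gives $\sigma(t)=c\,\rho^zx^{1-2\theta}\rho^{\bar z}$. Hence
\begin{align}
e^{-2\theta\delta_\alpha(t)}&=c^{-1}\|\rho_A^{-\theta}\sigma_A(t)\rho_A^{-\theta}\|_\alpha\nonumber\\
&=\max_y\|y^\theta\rho_A^{-\theta}U\rho^{z}x^{1/2-\theta}\|_2^2 .
\end{align}
Now change variables in the maximum, $y\to\rho_A^{is}y\rho_A^{-is}$. This turns $y^\theta\rho_A^{-\theta}$ into $\rho_A^{is}y^\theta\rho_A^{-z}$, and the unitary on the left does not affect the norm. Nor does inserting $y^{is}$ on the left and $x^{-is}$ on the right, since these are unitary on the supports of $y$ and $x$. We arrive at
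\be\label{key}
G(\theta+it/\beta)=e^{-\theta\delta_\alpha(t)} .
\ee

It follows that $(1-G)/(1+G)=\tanh(\theta\delta_\alpha/2)$. We apply the Lemma to $z=\theta+it/\beta$ and $z'=\theta+it'/\beta$. Since $\sin2\pi\theta=\sin(\pi/\alpha)$, equation~\eqref{dist} gives $e^{2d(z,z')}=K_\alpha(t-t')$. This proves~\eqref{main}. The upper bound in~\eqref{K} follows from $e^{\arsinh w}=w+\sqrt{1+w^2}$.

\subsection{Mutual information and conserved charges}

Theorem 1 also covers correlations with an external system $L$. Let $\sigma_{LS}$ be any joint state of $L$ and our system $S$, and let only $S$ evolve. Define
\be
I_\alpha(L{:}A;t)=D_\alpha\big(\sigma_{LA}(t)\,\|\,\sigma_L\otimes\rho_A\big).
\ee
Then $I_\alpha(L{:}S)-I_\alpha(L{:}A;t)$ obeys~\eqref{main}. Indeed, after restricting $L$ to the support of $\sigma_L$, the state $\sigma_L\otimes\rho$ is the Gibbs state of $H-\beta^{-1}\log\sigma_L$. The additional evolution acts only on $L$ and preserves $\sigma_L$, so it changes neither divergence.

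In particular, $L$ may be any part of the left copy of the thermofield double, with $S$ the right copy. Then $\sigma_S=\rho$, and $I_\alpha$ is a R\'enyi mutual information. Its decay is the finite-temperature analogue of the diagnostic of~\cite{Hosur}, and we see that it obeys the chaos bound exactly.

A similar argument handles a chemical potential for a conserved charge $Q=Q_A+Q_E$. Evolution by $H$ and by $H-\mu Q$ differ on $A$ by a unitary which preserves $\rho_A$. Thus~\eqref{main} holds for $\rho\propto e^{-\beta(H-\mu Q)}$ with the same $K_\alpha$.

\subsection{The von Neumann limit}

The factor $K_\alpha$ diverges as $\alpha\to1$. This reflects a real effect of rare events.

Take a qubit with splitting $\omega$ along the $z$ axis and thermal state $\rho_q$. Add a decoupled second system with an energy eigenstate $\ket r$ of thermal probability $e^{-\ell}$. Start in $\ket{+}\ket r$. The channel measures the qubit in the basis $\ket\pm$ and records the outcome. It keeps the second system if the outcome is $+$, and discards it otherwise.

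The outputs for $\sigma(t)$ and $\rho$ commute. With $p=\sin^2(\omega t/2)$ one finds
\be
\delta_\alpha(t)=\delta_\alpha(0)+\frac{\log\left[(1-p)^\alpha+p^\alpha e^{(1-\alpha)\ell}\right]}{1-\alpha}.
\ee
At $\alpha=1$ the last term becomes $p\ell$ plus the binary entropy of $p$. The initial loss is
\be
\delta_\alpha(0)=D_\alpha(\ket+\bra+\,\|\,\rho_q)-\log2 .
\ee
It does not depend on $\ell$, and it vanishes as $\omega\to0$.

Fix any $t\ne0$ and any $1/2\le\alpha\le1$. Choosing $\omega$ small and then $\ell$ large makes $\delta_\alpha(0)$ arbitrarily small and $\delta_\alpha(t)$ arbitrarily large. So for these orders the loss at one time places no bound on the loss at another.

The von Neumann loss nevertheless controls R\'enyi losses, because the Lemma also compares points with different real parts. Fix a density matrix $x$. Equation~\eqref{key} holds on the whole strip, provided we use the state $\sigma_\theta\propto\rho^\theta x^{1-2\theta}\rho^\theta$ on the line $\mathrm{Re}\,z=\theta$.

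Take $z=\frac14+it/\beta$ and $z'=\theta'\to0$. Then $\sigma_{\theta'}\to x$. Also $D_\alpha\to D_1$ uniformly in its first argument, by monotonicity in $\alpha$ and Dini's theorem. From~\eqref{dist}, $e^{2d}\sim\cosh(2\pi t/\beta)/(\pi\theta')$. Hence
\be\label{vN}
\tanh\frac{\delta_2(t)|_{\sigma_{1/4}}}{8}\le\frac{\cosh(2\pi t/\beta)}{2\pi}\;\delta_1(0)|_{x}.
\ee
For a unitary disturbance $x=W\rho W^\dagger$, the state on the left is proportional to $\rho^{1/4}W\rho^{1/2}W^\dagger\rho^{1/4}$. This is the same disturbance, regularized as in~\cite{MSS}. In holography, $\delta_1(0)$ is given at leading order by the bulk relative entropy lost on restriction to the entanglement wedge~\cite{JLMS}.

\section{Planckian dissipation}\label{sec:planck}

Theorem 1 is most informative while little has been lost. We now ask how quickly a subsystem can go all the way to equilibrium.

A convenient distance from equilibrium is the quantum $\chi^2$ divergence~\cite{Temme},
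\be
\chi^2(\sigma\|\rho)=\|\rho^{-1/4}(\sigma-\rho)\rho^{-1/4}\|_2^2=e^{D_2(\sigma\|\rho)}-1 .
\ee
For $\sigma\neq\rho$, the fraction of it retained by the subsystem is
\be
F(t)=\frac{\chi^2(\sigma_A(t)\|\rho_A)}{\chi^2(\sigma\|\rho)} .
\ee
It equals $1$ when nothing has been lost. It equals $0$ when every observable of $A$ has its thermal expectation value.

\smallskip\noindent\textbf{Theorem 2.} \emph{For every $H$, $\beta$, $\sigma\ne\rho$ and $\Phi$, either $F\equiv1$, or $F<1$ at all times and}
\be\label{planck}
\left|\artanh\sqrt{F(t)}-\artanh\sqrt{F(t')}\right|\le\frac{\pi|t-t'|}{\beta}.
\ee
\smallskip

Thus a subsystem which holds a fraction $F_0$ of the disturbance cannot reach equilibrium in less than the time $\frac\beta\pi\artanh\sqrt{F_0}$, however strongly it is coupled to the rest.

The bound also relates the rate of a decay to its weight. Suppose $\sqrt{F(t)}=Ze^{-\gamma t}$ on an interval starting at $t=0$. Then
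\be\label{Zgamma}
\gamma\le\pi T\,\frac{1-Z^2}{Z}.
\ee
Relaxation much faster than Planckian is possible only with a small weight $Z$. At the other end, for $F$ close to $1$, the same inequality limits the growth rate of $1-F$ to $2\pi T$. The Planckian bound and the chaos bound are in this sense two regimes of~\eqref{planck}.

To prove Theorem 2, let $\eta$ be any operator on $\cH$ and set
\be\label{xi}
\xi(z)=\rho_A^{-z}\,\Phi\big(\rho^z\eta\,\rho^{1/2-z}\big)\,\rho_A^{z-1/2}.
\ee
This is entire, and bounded on the closed strip. At $z=is$ its norm is $\|\Phi(\eta'\rho^{1/2})\rho_A^{-1/2}\|_2$, where $\eta'=\rho^{is}\eta\rho^{-is}$. For any operator $O$ on $A$, the Cauchy-Schwarz inequality gives
\begin{align}
\big|\Tr\big[O^\dagger&\Phi(\eta'\rho^{1/2})\rho_A^{-1/2}\big]\big|\nonumber\\
&=\big|\Tr\big[(U^\dagger O\rho_A^{-1/2}U\rho^{1/2})^\dagger\eta'\big]\big|\nonumber\\
&\le\|O\rho_A^{-1/2}U\rho^{1/2}\|_2\,\|\eta\|_2=\|O\|_2\|\eta\|_2 .
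\end{align}
So $\|\xi\|_2\le\|\eta\|_2$ on the left edge. Taking adjoints gives the same bound on the right edge. Therefore
\be\label{contr}
\|\xi(z)\|_2\le\|\eta\|_2\qquad(z\in\mathbb S).
\ee

Now choose $\eta$ proportional to $\rho^{-1/4}(\sigma-\rho)\rho^{-1/4}$, with unit norm. Then $\|\xi(\frac14+it/\beta)\|_2=\sqrt{F(t)}$. On this line $d=\pi|t-t'|/\beta$. The Lemma, applied to the single function $\xi$ and with $t,t'$ in both orders, gives Theorem 2.

\section{The fastest scramblers}\label{sec:fast}

We now show that nothing in the two theorems can be improved.

\smallskip\noindent\textbf{Theorem 3.} \emph{Fix $\beta$, $1<\alpha<\infty$ and $t\neq t'$. Consider all pairs $(\delta_\alpha(t),\delta_\alpha(t'))$ arising from finite systems, with $\Phi$ a partial trace. Their closure is exactly the set of pairs in $[0,\infty)^2$ which satisfy~\eqref{main} in both orders. Moreover, for each $t_0$ there is a sequence of such systems for which}
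\be\label{tanh}
F(t)\to\tanh^2\frac{\pi(t-t_0)}{\beta}\quad\text{\emph{for all }}t .
\ee
\smallskip

The limit~\eqref{tanh} saturates~\eqref{planck} whenever $t$ and $t'$ lie on the same side of $t_0$.

Equality in the Schwarz-Pick theorem requires a conformal map, so we look for a system with $G(z)=|b_{z_0}(z)|$. The construction below was suggested by the endomorphisms which Longo and Witten~\cite{LW} associate with inner functions. The proof does not use their results.

\subsection{An oscillator with one measurement}

Take a truncated oscillator with levels $\ket j$, $j=1,\dots,n^2$, and energies $\beta E_j=j/n$. As $n\to\infty$ the spacing becomes small and the bandwidth large compared with $T$. The quantity $e^{-\theta\delta_\alpha}$ is a ratio of norms which is unchanged by rescaling $\rho$ or $\sigma$. In this subsection we therefore use $\rho=e^{-\beta H}$ without normalization.

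Fix any $z_0\in\mathbb S$, with real part $\theta_0$, and define
\be
\ket u=\frac1n\sum_j\ket j,\qquad \ket a=\frac{\rho^{z_0}\ket u}{\|\rho^{z_0}u\|}.
\ee
With $\Pi=1-\ket a\bra a$, choose the state and channel
\begin{gather}
\sigma=\rho^\theta\ket u\bra u\rho^\theta,\\
\Phi(X)=\Pi X\Pi+\bra aX\ket a\,\ket a\bra a .\label{pinch}
\end{gather}
The channel is a single yes-no measurement of whether the system is in the state $\ket a$.

Let $z=\theta+it/\beta$. We have $\|\rho^{-\theta}\sigma\rho^{-\theta}\|_\alpha=1$. The operator $\rho_A^{-\theta}\sigma_A(t)\rho_A^{-\theta}$ consists of two blocks, each of rank at most one. Hence $e^{-2\theta\delta_\alpha(t)}=(p_n^\alpha+q_n^\alpha)^{1/\alpha}$, where
\begin{align}
p_n&=\bra u\rho^{\bar z}\,(\Pi\rho\Pi)^{-2\theta}\rho^z\ket u,\\
q_n&=|\bra a\rho^z\ket u|^2\,\bra a\rho\ket a^{-2\theta}.
\end{align}
Here and below, functions of $\Pi\rho\Pi$ are taken on the range of $\Pi$ and extended by zero.

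The second block is negligible. Summing geometric series gives $\|\rho^zu\|^2\le1/(2\theta n)$ and $\bra a\rho\ket a\to2\theta_0/(1+2\theta_0)$. Thus $q_n\to0$.

For the first block we use
\be
w^{-2\theta}=\frac{\sin2\pi\theta}{\pi}\int_0^\infty\frac{\lambda^{-2\theta}\,d\lambda}{w+\lambda}\qquad(w>0).
\ee
With $\cR=(\rho+\lambda)^{-1}$, the Schur complement identity reads
\be
\Pi(\Pi\rho\Pi+\lambda)^{-1}\Pi=\cR-\frac{\cR\ket a\bra a\cR}{\bra a\cR\ket a}.
\ee
The term $\cR$ contributes exactly $1$ to $p_n$. Defining $m(w)=\bra u\rho^w\cR\ket u$, we obtain
\be
1-p_n=\frac{\sin2\pi\theta}{\pi}\int_0^\infty d\lambda\,\lambda^{-2\theta}\,\frac{|m(z+\bar z_0)|^2}{m(2\theta_0)} .
\ee
Substitute $\lambda=e^{-nv}$. Then $m(w)=n^{-1}e^{(1-w)nv}k_n(w,v)$, where
\be
k_n(w,v)=\frac1n\sum_{j=1}^{n^2}h_w\!\left(\frac jn-nv\right),\quad h_w(\nu)=\frac{e^{-w\nu}}{1+e^{-\nu}} .
\ee
All exponential prefactors cancel, leaving
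\be\label{pint}
1-p_n=\frac{\sin2\pi\theta}{\pi}\int_{-\infty}^\infty dv\,\frac{|k_n(z+\bar z_0,v)|^2}{k_n(2\theta_0,v)} .
\ee

For $0<\mathrm{Re}\,w<1$, the smooth function $h_w$ decays exponentially in both directions, and its integral is $\pi/\sin\pi w$. For fixed $0<v<1$, $k_n(w,v)$ is a Riemann sum over an interval which expands to the whole line. So $k_n(w,v)\to\pi/\sin\pi w$.

By Cauchy-Schwarz, the integrand of~\eqref{pint} is at most $k_n(2\theta,v)$. This in turn is at most $Ce^{-c'n\,\mathrm{dist}(v,[0,1])}$, with $C,c'>0$ independent of $n$. Dominated convergence now gives
\be
1-p_n\to\frac{\sin2\pi\theta\,\sin2\pi\theta_0}{|\sin\pi(z+\bar z_0)|^2}.
\ee
Comparing with~\eqref{oneminus}, we see that $p_n\to|b_{z_0}(z)|^2$. In other words,
\be\label{sat}
\artanh e^{-\theta\delta_\alpha(t)}\to d(\theta+it/\beta,\,z_0).
\ee

\subsection{All allowed values}

Let $z$ and $z'$ be the points corresponding to $t$ and $t'$, and put $r=\artanh e^{-\theta\delta_\alpha}$. Equality in~\eqref{main} with nonzero losses means $r(t')=r(t)+d(z,z')$. Place $z_0$ on the hyperbolic geodesic through $z'$ and $z$, beyond $z$, at any chosen distance from $z$. By~\eqref{sat}, every pair which saturates the bound in this way is then obtained as a limit. The other order is symmetric.

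Next take any allowed pair of unequal losses. Both are positive, by~\eqref{main}. Lower both by the same amount. As the smaller one approaches zero, $|r(t)-r(t')|$ varies continuously and tends to infinity. At some point it therefore equals $d(z,z')$. So our pair is a saturating pair plus a constant $(\delta_0,\delta_0)$ with $\delta_0\ge0$.

This constant can be supplied by a spectator system with zero Hamiltonian, which the channel discards. Divergences add over tensor products, and the divergence of a large enough spectator from its maximally mixed state can be set to $\delta_0$. Pairs of equal losses come from the spectator alone.

To obtain~\eqref{tanh}, add to the oscillator a level $\ket0$ of zero energy, lying in the range of $\Pi$. Take $z_0=\frac14+it_0/\beta$. With $\rho$ normalized and $\epsilon$ small, let
\be
\sigma=\rho+\epsilon\,\rho^{1/4}\big(\ket u\bra0+\ket0\bra u\big)\rho^{1/4}.
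\ee
The vector $\ket0$ is an eigenvector of $\rho$ and $\rho_A$ with the same eigenvalue. Hence $F(t)=p_n$, evaluated at $\theta=1/4$. This tends to $|b_{z_0}(z)|^2=\tanh^2[\pi(t-t_0)/\beta]$.

Finally, we can replace~\eqref{pinch} by a partial trace. Let $E$ be a qubit and set
\be
U=\Pi\otimes\ket0_E+\ket a\bra a\otimes\ket1_E .
\ee
On the enlarged space, take the state $U\sigma U^\dagger$ and the Hamiltonian $UHU^\dagger+M(1-UU^\dagger)$. The state evolves as $U\sigma(t)U^\dagger$, and tracing out $E$ gives $\Phi(\sigma(t))$. As $M\to\infty$, the reduced Gibbs state tends to the invertible matrix $\Phi(\rho)$, and the divergence of the full system tends to $D_\alpha(\sigma\|\rho)$. All the quantities above are therefore recovered in the limit. This completes the proof of Theorem 3.

Erasing a single qubit is thus enough to saturate the bounds. The example also shows that a maximal rate of information loss does not by itself imply many-body chaos.

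\section{Operator growth and subregion duality}\label{sec:op}

We now translate the bound into statements about operators. From here on $\cH=\cH_A\otimes\cH_E$ and $\Phi=\Tr_E$.

\subsection{Reconstruction error}

Let $\langle X,Y\rangle_\rho=\Tr[\rho^{1/2}X^\dagger\rho^{1/2}Y]$, with norm $\|X\|_\rho$. The Petz reconstruction of $X$ on $A$, versions of which are used for entanglement wedge reconstruction~\cite{Cotler}, is
\be
X_A=\rho_A^{-1/2}\,\Tr_E\big[\rho^{1/2}X\rho^{1/2}\big]\,\rho_A^{-1/2}.
\ee
It satisfies $\langle X_A,O\rangle_{\rho_A}=\langle X,O\rangle_\rho$ for all $O$ on $A$. Equation~\eqref{contr} at $z=1/4$ says that $\|X_A\|_{\rho_A}\le\|X\|_\rho$. By duality, $\|O\|_\rho\le\|O\|_{\rho_A}$.

For Hermitian $W$, let $W(t)=e^{iHt}We^{-iHt}$, and let $W_A(t)$ be its reconstruction. Define
\be
\cE(t)=\|W\|_\rho^2-\|W_A(t)\|_{\rho_A}^2 .
\ee
Expanding the square and using the relations just stated gives the known estimate~\cite{CS,GLMR}
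\be\label{rec}
\|W(t)-W_A(t)\|_\rho^2\le\cE(t).
\ee

Adding a constant to $W$ does not change $\cE$, so we may assume $\Tr\rho W=0$. The state $\sigma=\rho+\epsilon\rho^{1/2}W\rho^{1/2}$ then has $\delta_2(-t)=\epsilon^2\cE(t)+O(\epsilon^4)$. Letting $\epsilon\to0$ in~\eqref{simple}, we find
\be\label{Ebound}
\cE(t)\le e^{2\pi|t|/\beta}\,\cE(0).
\ee
An operator with $\cE(0)\ll1$ can therefore be reconstructed on the same subregion for a time of about $\frac\beta{2\pi}\log(1/\cE(0))$. The region $E$ may be of any size.

\subsection{Commutators without late-time factorization}

Suppose $W$ is supported in $A$. We can then bound $\cE(0)$ by an ordinary correlation function. Expanding $\|W_A-W\|_{\rho_A}^2\ge0$ gives
\be
\cE(0)\le f(\rho_A\otimes\tau_E)-f(\rho),
\ee
where $f(\varrho)=\Tr[\varrho^{1/2}W\varrho^{1/2}W]$ and $\tau_E$ is maximally mixed.

The function $f$ is concave~\cite{WY}, so it lies below its tangent at $\rho$. Its derivative there is $Y\mapsto\Tr[BY]$, where $B$ solves
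\be
B\rho^{1/2}+\rho^{1/2}B=2W\rho^{1/2}W .
\ee
Let $\tilde W=\rho^{1/4}W\rho^{-1/4}$ and $\mathcal O=\tilde W^\dagger\tilde W$. In the energy basis the solution is $B_{jk}=\mathcal O_{jk}/\cosh[\beta(E_j-E_k)/4]$. Moreover, $\rho_A\otimes\tau_E$ is the Haar average of $V'\rho V'^\dagger$ over unitaries $V'$ on $E$. Denoting this average by a bar and taking a Fourier transform, we obtain $\cE(0)\le\varepsilon$, with
\be\label{eps}
\varepsilon=\int_{-\infty}^\infty\frac{2\,dt}{\beta}\,
\frac{\overline{\langle V'^\dagger\mathcal O(t)V'\rangle}_\beta-\langle\mathcal O\rangle_\beta}{\cosh(2\pi t/\beta)} .
\ee

Now let $V$ be Hermitian and supported in $E$, and put $\kappa_V=\|\rho^{1/4}V\rho^{-1/4}\|$. Multiplication by $V$ on either side increases $\|\cdot\|_\rho$ by at most a factor $\kappa_V$. Since $V$ commutes with $W_A(t)$, equations~\eqref{rec} and~\eqref{Ebound} give
\be\label{comm}
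\big\|[V,W(t)]\big\|_\rho^2\le4\kappa_V^2\,\varepsilon\,e^{2\pi|t|/\beta}.
\ee
The unregularized squared commutator of~\cite{LS} is also controlled. For any $X$, Cauchy-Schwarz gives $\Tr\rho X^\dagger X\le\|X\|_\rho\,\|\rho^{-1/4}X\rho^{1/4}\|$. Hence
\be
-\langle[V,W(t)]^2\rangle_\beta\le4\kappa_V^2\kappa_W\sqrt\varepsilon\,e^{\pi|t|/\beta}.
\ee

The numerator in~\eqref{eps} measures the failure of a time-ordered four-point function to factorize. This is the kind of quantity assumed in~\cite{MSS} to stay small at late times. Here it enters only through an average in which late times are exponentially suppressed.

Compared with the bound of~\cite{MLD}, equation~\eqref{comm} is linear in its static input, at the price of the factor $\kappa_V^2$. The two inputs differ, and we do not claim that either commutator bound implies the other. For a finite-range spin chain and local $V$ and $W$, the $\kappa$'s are bounded at any $T>0$~\cite{Araki}. In that case the Lieb-Robinson bound~\cite{LR} also makes $\varepsilon$ exponentially small in the distance from $W$ to $E$. Large-$N$ counting suggests $\varepsilon=O(1/N)$ when $E$ is one of $N$ degrees of freedom, but we have not proved this for the SYK model.

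\subsection{Horizons}

It is instructive to see how a black hole fits in. This subsection is an illustration, and lies outside the finite-dimensional setting of our theorems.

Let the full system be the quantum fields outside a Killing horizon. Let $A$ be the fields outside a cut displaced along the horizon. The displacement is generated by a null momentum $P\ge0$, and the modular operators of the two regions obey the Borchers-Wiesbrock relation~\cite{BW}
\be
\Delta_A^{-z}\Delta^z=\exp\big[-i(e^{-2\pi iz}-1)P\big].
\ee
In this language~\eqref{xi} is $\xi(z)=\Delta_A^{-z}\Delta^z\eta$. Therefore
\be
F(t)=\bra\eta\exp\big(-2Pe^{2\pi t/\beta}\big)\ket\eta .
\ee
At early times $1-F\simeq2\langle P\rangle e^{2\pi t/\beta}$, so the horizon loses information at the largest possible rate. The exponential is the blueshift which also drives the OTOC~\cite{SS}.

For such cuts, the R\'enyi QNEC~\cite{KR,Faulkner} makes $\delta_\alpha$ concave in $e^{2\pi t/\beta}$. This gives $\delta_\alpha(t)\le e^{2\pi t/\beta}\delta_\alpha(0)$ for $t\ge0$. Theorem 1 is what remains of that statement when there is no horizon and no symmetry. Theorem 3 shows that the hyperbolic tangent, and the dependence of $K_\alpha$ on $\alpha$, are then unavoidable.

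\section{Outlook}\label{sec:out}

We have found the exact speed limit for the loss of R\'enyi information from a subsystem at finite temperature. For every $\alpha>1$ it has the MSS exponent. Its companion for the $\chi^2$ divergence gives a Planckian bound on equilibration with an optimal constant.

Our proofs are for finite-dimensional systems. No constant depends on the dimension, so the inequalities survive any thermodynamic or continuum limit in which the divergences converge. A direct proof for the algebras of quantum field theory would still be useful.

The theorems also leave the initial loss as an input, to be computed in each model. Its dependence on distance is of particular interest. If $\cE(0)$ falls off as $e^{-r/\ell_T}$ with the distance $r$ from $W$ to $E$, then~\eqref{Ebound} confines the operator to a cone of velocity $2\pi T\ell_T$. The entanglement wedge calculation of the butterfly velocity~\cite{MezSt} suggests that holographic systems fill this cone. We do not know whether, away from maximal chaos, this static velocity is the one defined by pole skipping~\cite{CMS}. If it is, the conjectured inequality between the butterfly and pole-skipping velocities would follow.

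\end{document}
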